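\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Cz}{C_{zzz}}
\newcommand{\Gz}{G_{z\bar z}}
\newcommand{\Ct}{C_{\bar z}^{zz}}
\newcommand{\db}{\bar\partial}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Polynomial solutions to the extended anomaly equation]
{On polynomial solutions to Walcher's extended holomorphic anomaly equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J32; Secondary 14J33, 12H05}

\begin{abstract}
We give a short proof, without Feynman diagrams, of Konishi--Minabe's theorem on Walcher's extended holomorphic anomaly equation. We also remove the independence assumption made in their proof.
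\end{abstract}
\maketitle

\section{Introduction}

Consider a smooth quintic threefold defined over $\mathbb{R}$. Mirror symmetry expresses its genus zero Gromov--Witten potential through the periods of the mirror family \cite{CDGP}. In higher genus, Bershadsky--Cecotti--Ooguri--Vafa (BCOV) \cite{BCOV} proposed a recursion for the B-model amplitudes, the holomorphic anomaly equation, and solved it by a sum over Feynman diagrams. Yamaguchi--Yau \cite{YY} turned the recursion into partial differential equations (PDE's) for polynomials in finitely many generators, and Hosono--Konishi \cite{HoKo} brought these into a form suited to integration.

Walcher \cite{Wa1,Wa2} extended the theory to amplitudes $\F^{(g,h)}$ of genus $g$ with $h$ boundaries on the real locus. Konishi--Minabe \cite[Theorem 13]{KM} proved that his equation is again equivalent to a system of PDE's in a polynomial ring. Alim--L\"ange \cite{AlLa} independently obtained a version for any number of moduli, which Espreafico \cite{Es} has recently recast, for the quintic, in terms of algebraic vector fields. Both \cite{KM} and \cite{AlLa} take polynomiality from the Feynman rule, which rests on the Gaussian integral of BCOV and its open string extension by Cook--Ooguri--Yang \cite{COY}. Both then assume that certain antiholomorphic derivatives are independent. The recent rigorous treatment of the closed sector in \cite{DK} also uses a formal Gaussian integral.

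The aim of this article is to prove Konishi--Minabe's theorem directly. We start from the PDE's, which prescribe all first derivatives of a polynomial. Their mixed derivatives turn out to be visibly symmetric (see \eqref{eq:closed}), so the Poincar\'e lemma gives a polynomial solution. By the chain rule it solves Walcher's equation, and any other solution differs from it by a holomorphic function. No graph sums, Gaussian integrals or formulas for propagators are needed. The only inputs are the Picard--Fuchs equations and the special geometry relation.

Several ingredients have predecessors. Lemma \ref{lem:gen} is a form of the differential ring relations of \cite{YY,AlLa,KM}, which we derive afresh. The operators $\nabla_i$ of \S\ref{sec:poly} are modelled on the big moduli space of \cite{GKMW}, and Lemma \ref{lem:npt} is an algebraic counterpart of the anomaly equations with insertions \cite{BCOV,Wa2}.

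Section 2 fixes the notation. Section 3 contains the whole proof of the theorem (Theorem \ref{thm:main}) under the independence assumption of \cite{KM}. Section 4 is a supplement, in which we prove that assumption.

\section{Walcher's extended holomorphic anomaly equation}

\subsection{Special K\"ahler geometry}
We follow the conventions of \cite{KM}.\footnote{We correct some misprints there: the factors $5\theta+k$ in $\mathcal D$, the powers of $\theta$ in $B_k$ and $Q_k$, the bar in $R_2$, and the factor $z^n$ in $P_n^{(g,h)}$.} We work on a small disc in the base $\mathbb{P}^1\setminus\{0,5^{-5},\infty\}$ of the mirror family. Identities involving rational functions of the coordinate $z$ are meant away from their poles. Let $\Cz$ be the Yukawa coupling, and put
\[
\theta=z\partial_z,\quad \db=\partial_{\bar z},\quad
x=z^3\Cz=\frac{5}{1-5^5z},\quad
\kappa=\frac{\theta x}{x}=\frac{5^5z}{1-5^5z}.
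\]
The periods of the holomorphic three-form $\Omega$ span the solution space of
$\mathcal D=\theta^4-5z\prod_{k=1}^4(5\theta+k)$. Since $\theta\kappa=\kappa(1+\kappa)$, we have
\begin{equation}\label{eq:PF}
(1+\kappa)\mathcal D=(\theta-\kappa)\big(\theta^3-\kappa\theta^2-\tfrac25\kappa\theta\big)-\tfrac{24}{625}\kappa .
\end{equation}
Let $e^{-K}=\sqrt{-1}\int\Omega\wedge\overline\Omega$, $\Gz=\partial_z\db K>0$ and $\Gamma=\partial_z\log\Gz$. Let $T$ be the tangent bundle and $\mathcal L$ the line bundle spanned by $\Omega$. The covariant derivative on $T^m\otimes\mathcal L^n$ is $D_z=\partial_z+m\Gamma-n\partial_zK$. The special geometry relation \cite{St} reads
\begin{equation}\label{eq:special}
\db\Gamma=2\Gz-\Cz\Ct,\qquad \Ct:=\overline{\Cz}\,e^{2K}\Gz^{-2}.
\end{equation}

The open sector is built from a branch of the section
\begin{equation}\label{eq:T}
\T=60\sum_{n\ge0}\frac{(\frac72)_{5n}}{((\frac32)_n)^5}\,z^{n+\frac12},
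\qquad \mathcal D\T=\tfrac{15}{4}\sqrt z,
\end{equation}
of $\mathcal L^{-1}$, where $(\alpha)_n=\alpha(\alpha+1)\cdots(\alpha+n-1)$. One sets
\begin{equation}\label{eq:disc}
\begin{split}
\triangle_{zz}&:=D_zD_z\T-\Cz e^K\Gz^{-1}\,\overline{D_z\T},\\
\triangle^z_{\bar z}&:=e^K\Gz^{-1}\,\overline{\triangle_{zz}}
=\db\big(e^K\Gz^{-1}\,\overline{D_z\T}\big)-\Ct D_z\T .
\end{split}
\end{equation}

\subsection{Extended holomorphic anomaly equation}
For $2g-2+h+n>0$, the amplitude $\F^{(g,h)}_n$ is a section of $T^{-n}\otimes\mathcal L^{2g-2+h}$, and $\F^{(g,h)}_{n+1}=D_z\F^{(g,h)}_n$. We call $(g,h)$ \emph{stable} if $2g-2+h>0$. The four unstable pairs carry the initial data
\begin{gather*}
\F^{(0,0)}_3=\Cz,\qquad \F^{(0,1)}_2=\triangle_{zz},\qquad
\F^{(0,2)}_1=\frac{\triangle_{zz}^2}{2\Cz}+\frac{\partial_zK}{2}+\frac{15}{2}x,\\
\F^{(1,0)}_1=\tfrac12\partial_z\log\big(e^{\frac{62}{3}K}\Gz^{-1}(1-5^5z)^{-\frac16}z^{-\frac{31}{6}}\big).
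\end{gather*}
For a stable pair, Walcher's equation for $\F^{(g,h)}=\F^{(g,h)}_0$ is
\begin{equation}\label{eq:EHAE}
\db\F^{(g,h)}=\tfrac12\Ct\Big(\F_2^{(g-1,h)}+{\sum}'\F_1^{(g_1,h_1)}\F_1^{(g_2,h_2)}\Big)
-\triangle^z_{\bar z}\F_1^{(g,h-1)}.
\end{equation}
Such sums always run over $(g_1,h_1)+(g_2,h_2)=(g,h)$, and the prime excludes the pairs $(0,0)$ and $(0,1)$. Terms with a negative label are zero.

\section{Polynomiality and PDE's}

\subsection{The generators}
Let $A_1=z\Gamma$, $B_k=e^K\theta^ke^{-K}$, $Q_k=z^{\frac12}\theta^k\T$ and
\[
R_1=z^{\frac52}\Cz e^K\Gz^{-1}\,\overline{D_z\T},\qquad
R_2=z^{\frac72}\Cz e^K\,\overline{\T}.
\]
We shall compute with the combinations
\begin{gather*}
u=B_1,\quad a=A_1+2u+1,\quad b=B_2-ua,\quad c=B_3-\kappa B_2-\tfrac25\kappa u+ub,\\
p=-R_1,\qquad q=-R_2-uR_1 .
\end{gather*}
Then $\db u=-z\Gz$, and \eqref{eq:special} says that $\db a=-z\Cz\Ct$.

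\begin{lemma}\label{lem:gen}
We have $\theta u=b+au-u^2$ and
\begin{gather}
\begin{gathered}
(\theta-\kappa)a=-a^2-2b+\tfrac25\kappa,\qquad (\theta-\kappa)b=c-ab,\\
(\theta-\kappa)c=b^2+\tfrac{24}{625}\kappa,
\end{gathered}\label{eq:abc}\\
(\theta-\kappa-\tfrac12)p=q-ap,\qquad (\theta-\kappa-\tfrac12)q=bp,\label{eq:pq}\\
\db b=-u\,\db a,\qquad \db c=-u^2\,\db a,\qquad \db q=u\,\db p.\label{eq:dbar}
\end{gather}
\end{lemma}

\begin{proof}
The first formula is $\theta u=B_2-u^2$. The functions $\varphi=e^{-K}$ and $\db\varphi$ have the nonzero $\theta$-Wronskian $w=\varphi^2\db u=-z\Gz\varphi^2$. So every function $f$ has unique \emph{coordinates} $(\alpha,\beta)$ such that
\[
f=\alpha\,\theta\varphi+\beta\varphi,\qquad \db f=\alpha\,\theta\db\varphi+\beta\,\db\varphi .
\]
Equivalently, $f/\varphi=\alpha u+\beta$ and $\db(f/\varphi)=\alpha\,\db u$. In particular $\db\beta=-u\,\db\alpha$. Since $\theta w/w=a$, the coordinates of $\theta^2\varphi$ are $(a,b)$. Hence those of $\theta f$ are $(\theta\alpha+a\alpha+\beta,\ \theta\beta+b\alpha)$.

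The function $\varphi R_2=z^{\frac12}x\overline\T$ has coordinates $(p,-q)$, because $R_2=pu-q$ and $\db R_2=z\Gz R_1=p\,\db u$. It is killed by $\theta-\kappa-\frac12$, which gives \eqref{eq:pq}.

Next let $(-\tilde b,\tilde c)$ be the coordinates of $\psi=(\theta-\kappa)\theta^2\varphi-\frac25\kappa\,\theta\varphi$. As $\mathcal D\varphi=0$, \eqref{eq:PF} gives $(\theta-\kappa)\psi=\frac{24}{625}\kappa\varphi$. In coordinates, these two equations are
\begin{align*}
(\theta-\kappa)a&=-a^2-b-\tilde b+\tfrac25\kappa, & (\theta-\kappa)b&=\tilde c-ab,\\
(\theta-\kappa)\tilde b&=\tilde c-a\tilde b, & (\theta-\kappa)\tilde c&=b\tilde b+\tfrac{24}{625}\kappa .
\end{align*}
The special geometry relation can be written as
\begin{equation}\label{eq:dba}
\db a=-x\,\overline{\Cz}\,\varphi^2/w^2\neq0,
\end{equation}
so $\theta\db a=(\kappa+2u-2a)\db a$. Applying $\db$ to the first of the four equations, we get $\db\tilde b=-u\,\db a=\db b$. Applying it to $(\theta-\kappa+a)(b-\tilde b)=0$, we then get $(b-\tilde b)\db a=0$. Thus $\tilde b=b$ and $\tilde c=\psi/\varphi+ub=c$, which proves \eqref{eq:abc}. Finally, \eqref{eq:dbar} is the rule $\db\beta=-u\,\db\alpha$ for $(a,b)$, $(-b,c)$ and $(p,-q)$.
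\end{proof}

The ring of meromorphic functions $\OO=\CC(z)[Q_0,Q_1,Q_2,Q_3]$ is stable under $\theta$, by \eqref{eq:T} and $\theta Q_k=\frac12Q_k+Q_{k+1}$. Let
\[
J_0=\OO[a,b,c,p,q],\qquad J=J_0[u],
\]
where the six letters are now indeterminates. The formulas of Lemma \ref{lem:gen} define a derivation $\theta$ of $J$ which preserves $J_0$. Substituting the functions above, we get the \emph{value} of an element of $J$. Taking values commutes with $\theta$.

With $s=(7+\kappa)/25$, the generators of $J$ over $\OO$ used in \cite{KM} are $u$ and
\begin{equation}\label{eq:vm}
\begin{gathered}
v_1=a+\tfrac35,\qquad v_2=b+\tfrac2{25},\qquad v_3=c+\kappa b+s,\\
m_1=p+\tfrac2{25}Q_0+\tfrac35Q_1+Q_2,\\
m_2=q+(s-\tfrac2{25}\kappa)Q_0-(\tfrac2{25}+\tfrac25\kappa)Q_1-\kappa Q_2+Q_3 .
\end{gathered}
\end{equation}

\subsection{Rewriting the equation \eqref{eq:EHAE}}
For $2g-2+h+n>0$, let $P_n^{(g,h)}=x^{g+h-1}z^{\frac h2+n}\F_n^{(g,h)}$, and write $P^{(g,h)}=P_0^{(g,h)}$. The definition of $D_z$ becomes
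\begin{equation}\label{eq:rec}
P_{n+1}^{(g,h)}=\big(\theta-(g+h-1)\kappa-\tfrac h2-na+(2g-2+h+2n)u\big)P_n^{(g,h)}.
\end{equation}
Since $z^2D_zD_z\T=(\theta^2-a\theta-b)\T$, the initial data are the following elements of $J$:
\begin{equation}\label{eq:init}
\begin{aligned}
P_3^{(0,0)}&=1, & P_2^{(0,1)}&=\delta:=p+Q_2-aQ_1-bQ_0,\\
P_1^{(1,0)}&=-\tfrac12a-\tfrac{28}3u+\tfrac{\kappa-25}{12},\quad &
P_1^{(0,2)}&=\tfrac12\delta^2-\tfrac12xzu+\tfrac{15}2x^2z^2 .
\end{aligned}
\end{equation}
It is convenient to put $P_1^{(0,1)}:=z^{\frac32}D_z\T=Q_1-uQ_0$. All remaining $P_n^{(g,h)}$ are zero. For a stable pair, define
\[
Y=P_1^{(g,h-1)},\qquad
W=-\tfrac12\Big(P_2^{(g-1,h)}+\sum P_1^{(g_1,h_1)}P_1^{(g_2,h_2)}\Big).
\]
The terms containing $P_1^{(0,1)}$ contribute $(uQ_0-Q_1)Y$ to $W$, so $W$ is the expression used in \cite{KM}.

By \eqref{eq:disc}, $-z^{\frac52}\Cz\triangle^z_{\bar z}=\db p-P_1^{(0,1)}\db a$. Hence \eqref{eq:EHAE}, multiplied by $x^{g+h-1}z^{\frac h2}$, is
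\begin{equation}\label{eq:EHAE1}
\db P^{(g,h)}=W\,\db a+Y\,\db p .
\end{equation}
On the other hand, put $V=\partial_a-u\partial_b-u^2\partial_c$ and $M=\partial_p+u\partial_q$. By \eqref{eq:dbar}, the value of any $P\in J$ satisfies
\begin{equation}\label{eq:chain}
\db P=(\partial_uP)\,\db u+(VP)\,\db a+(MP)\,\db p .
\end{equation}
Therefore \eqref{eq:EHAE} is implied by the system
\begin{equation}\label{eq:S}
\partial_uP^{(g,h)}=0,\qquad VP^{(g,h)}=W,\qquad MP^{(g,h)}=Y .
\end{equation}

\subsection{Polynomiality}\label{sec:poly}
We show that \eqref{eq:S} can be solved in $J$, one pair after another. Order the pairs componentwise. Call $(g,h)$ \emph{solved} if a solution of \eqref{eq:S} in $J$ has been chosen for every stable pair $\le(g,h)$.

To compare mixed derivatives we need several copies of $u$. Adjoin to $J_0$ variables $\xi_i,\eta_i$ $(i=1,2,\dots)$ and $\lambda^{\pm1},\mu^{\pm1}$, with
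\[
\theta\xi_i=\eta_i-a\xi_i,\quad \theta\eta_i=b\xi_i,\quad
\theta\lambda=-\kappa\lambda,\quad \theta\mu=-(\kappa+\tfrac12)\mu .
\]
Then $u_i=\eta_i/\xi_i$ obeys the same differential equation as $u$. Give $\lambda$ degree $2$, give $\mu,\xi_i,\eta_i$ degree $1$, and give $J_0$ degree $0$. Let $E$ be multiplication by the degree. Define the derivations
\begin{gather*}
\nabla_i=\xi_i\theta+\eta_iE,\qquad M_i=\mu^{-1}(\xi_i\partial_p+\eta_i\partial_q),\\
V_i=\lambda^{-1}(\xi_i^2\partial_a-\xi_i\eta_i\partial_b-\eta_i^2\partial_c).
\end{gather*}

\begin{lemma}\label{lem:comm}
We have $[\nabla_i,\nabla_j]=[M_i,\nabla_j]=0$ and
\[
[V_i,\nabla_j]=-\lambda^{-1}\xi_i\xi_j\Big(\mu p\,M_i+\sum_k\xi_k(\xi_i\partial_{\xi_k}+\eta_i\partial_{\eta_k})\Big).
\]
\end{lemma}

\begin{proof}
$E$ commutes with $\theta$, $M_i$ and $V_i$. The first commutator vanishes because
$\nabla_j\xi_i=\xi_j\eta_i+\eta_j\xi_i-a\xi_i\xi_j$ and
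$\nabla_j\eta_i=b\xi_i\xi_j+\eta_i\eta_j$ are symmetric in $i,j$. The other two are $\xi_j[M_i,\theta]$ and $\xi_j[V_i,\theta]$, which we evaluate on generators. The pair $\mu^{-1}(\xi_i,\eta_i)$ solves the linear system \eqref{eq:pq}, so $[M_i,\theta]=0$. The triple
\[
\theta(\xi_i^2,\,-\xi_i\eta_i,\,-\eta_i^2)
=(2\xi_i\eta_i-2a\xi_i^2,\ a\xi_i\eta_i-\eta_i^2-b\xi_i^2,\ -2b\xi_i\eta_i)
\]
is $\lambda V_i$ applied to the right-hand sides of \eqref{eq:abc}, so $[V_i,\theta]$ kills $a,b,c$. It sends $(p,q)$ and $(\xi_k,\eta_k)$ to $-\lambda^{-1}\xi_i\,(\xi_i,\eta_i)$ times $p$ and $\xi_k$, respectively, and it kills $\OO,\lambda,\mu$.
\end{proof}

For a solved pair and a list $I$ of indices, we define a polynomial $\br I_{g,h}$ in these variables. Start with
\begin{gather*}
\br{\ }_{g,h}=\lambda^{g-1}\mu^hP^{(g,h)}\quad\text{for stable }(g,h),\\
\br{ijk}_{0,0}=\lambda^{-1}\xi_i\xi_j\xi_k,\qquad
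\br{ij}_{0,1}=\lambda^{-1}\mu\,\delta\,\xi_i\xi_j,\\
\br{i}_{g,h}=\lambda^{g-1}\mu^h\xi_i\,P_1^{(g,h)}\big|_{u=u_i}\quad\text{for }(g,h)=(0,1),(1,0),(0,2).
\end{gather*}
Put $\br{Ij}_{g,h}=\nabla_j\br I_{g,h}$ if $2g-2+h+|I|>0$, and let all other brackets be zero. Comparison with \eqref{eq:rec} shows that, for $n$ equal indices,
\begin{equation}\label{eq:diag}
\br{i\cdots i}_{g,h}=\lambda^{g-1}\mu^h\xi_i^n\,P_n^{(g,h)}\big|_{u=u_i}.
\end{equation}
In particular $P_n^{(g,h)}$ has degree at most $n$ in $u$. The operator $\nabla_j$ appends $j$ to every nonempty bracket, with two exceptions:
\begin{equation}\label{eq:exc}
\begin{split}
\br{kij}_{0,0}-\nabla_j\br{ki}_{0,0}&=\lambda^{-1}\xi_i\xi_j\,\xi_k,\\
\br{ij}_{0,1}-\nabla_j\br{i}_{0,1}&=\lambda^{-1}\xi_i\xi_j\,\mu p .
\end{split}
\end{equation}
These will account for the two terms of $[V_i,\nabla_j]$.

\begin{lemma}\label{lem:npt}
Let $(g,h)$ be solved and $I$ nonempty. Then $\br I_{g,h}$ is a symmetric multilinear form in the vectors $(\xi_k,\eta_k)$, $k\in I$, and
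\begin{equation}\label{eq:npt}
\begin{split}
M_i\br I_{g,h}&=\br{Ii}_{g,h-1},\\
-2V_i\br I_{g,h}&=\br{Iii}_{g-1,h}+\sum\br{I_1i}_{g_1,h_1}\br{I_2i}_{g_2,h_2},
\end{split}
\end{equation}
where the sum also runs over the decompositions $I=I_1\sqcup I_2$.
\end{lemma}

\begin{proof}
We may take the indices distinct and identify them afterwards. Multilinearity is preserved by $\nabla_j$. As the $\nabla_j$ commute, symmetry needs checking only at the first step of the recursion for an unstable pair. There $\br I$ has degree $1$. It equals $f\prod_{k\in I}\xi_k$ with $f$ free of the $\xi$'s and $\eta$'s, plus a term $\tilde f\eta_k$ if $I=(k)$. The expression
\[
\nabla_j\Big(f\prod_{k\in I}\xi_k\Big)
=\Big(\theta f-|I|af+f\sum_{k\in Ij}u_k\Big)\prod_{k\in Ij}\xi_k
\]
is symmetric. So is $\nabla_j(\tilde f\eta_k)=\tilde f\,\nabla_j\eta_k$, where we use that $\tilde f=-\frac{28}3$ or $-\frac12\lambda^{-1}\mu^2xz$ is killed by $\theta$ and $E$.

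We prove \eqref{eq:npt} by induction on $|I|$. For a stable pair it holds with $I$ empty, by \eqref{eq:S} and \eqref{eq:diag}. For $\br I_{0,0}$ with $|I|\le3$ and for $\br j_{0,1}$, both sides vanish. For the other starting brackets, $M_i\delta=\mu^{-1}\xi_i$ and $V_i\delta=-\mu^{-1}\xi_i\br i_{0,1}$ give the required formulas:
\begin{align*}
M_i\br{jk}_{0,1}&=\br{jki}_{0,0}, & V_i\br{jk}_{0,1}&=-\br{jki}_{0,0}\br i_{0,1},\\
M_i\br{j}_{0,2}&=\br{ji}_{0,1}, & V_i\br{j}_{0,2}&=-\br{ji}_{0,1}\br i_{0,1},\\
M_i\br{j}_{1,0}&=0, & V_i\br{j}_{1,0}&=-\tfrac12\br{jii}_{0,0}.
\end{align*}
To pass from $I$ to $Ij$ when $2g-2+h+|I|>0$, apply $\nabla_j$ to \eqref{eq:npt}. The first identity follows from $[M_i,\nabla_j]=0$. For the second, Lemma \ref{lem:comm} and multilinearity give
\[
-2[V_i,\nabla_j]\br I_{g,h}
=2\lambda^{-1}\xi_i\xi_j\Big(\mu p\,\br{Ii}_{g,h-1}+\sum_{k\in I}\xi_k\br{(I\setminus k)\,i}_{g,h}\Big).
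\]
By \eqref{eq:exc} and the Leibniz rule, this is exactly the right-hand side for $Ij$ minus $\nabla_j$ of the right-hand side for $I$.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $(g,h)$ be stable, and suppose that all smaller pairs are solved. Then
\[
Y=Y_0+uY_1,\qquad W=W_0+uW_1+u^2W_2\qquad(Y_k,W_k\in J_0),
\]
and \eqref{eq:S} has a solution in $J$, unique up to adding an element of $\OO$.
\end{proposition}

\begin{proof}
The degree bounds follow from \eqref{eq:diag}. The system \eqref{eq:S} asks for $P\in J_0$ with $\lambda^{g-1}\mu^h\,dP=\omega$, where $d$ is the differential in $a,b,c,p,q$ and
\[
\omega=\lambda^{g-1}\mu^h\,(W_0\,da-W_1\,db-W_2\,dc+Y_0\,dp+Y_1\,dq).
\]
By \eqref{eq:diag},
\[
\omega(M_j)=\br j,\qquad -2\,\omega(V_j)=\br{jj}+\br j\br j .
\]
Here and below, each product of brackets is summed over all labels which give it the same powers of $\lambda$ and $\mu$ as the left-hand side. Since $\br j_{0,0}=\br{ij}_{0,0}=0$, only pairs smaller than $(g,h)$ occur. Lemma \ref{lem:npt} gives
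\begin{equation}\label{eq:closed}
\begin{split}
M_i\,\omega(M_j)&=\br{ij},\\
M_i\,\omega(V_j)&=-\tfrac12\br{ijj}-\br j\br{ij}=V_j\,\omega(M_i),\\
V_i\,\omega(V_j)&=\tfrac14\br{iijj}+\tfrac12\br i\br{ijj}+\tfrac12\br j\br{iij}\\
&\qquad+\tfrac12\br{ij}\br{ij}+\br i\br j\br{ij}.
\end{split}
\end{equation}
The first and the last expressions are symmetric in $i,j$. The fields $V_i,M_i$ have coefficients independent of $a,b,c,p,q$, so
\[
d\omega(M_i,M_j)=d\omega(M_i,V_j)=d\omega(V_i,V_j)=0 .
\]
Comparing coefficients of the monomials in $\xi_i,\eta_i,\xi_j,\eta_j$, we get $d\omega=0$. The Poincar\'e lemma for polynomial forms over $\OO$ completes the proof.
\end{proof}

We can now prove the theorem. Its second part is \cite[Theorem 13]{KM}, and its first part contains the polynomiality on which that theorem is based.

\begin{theorem}\label{thm:main}
Consider the following system for $P^{(g,h)}\in J$, with $(g,h)$ stable:
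\begin{equation}\label{eq:PDE}
\begin{gathered}
\frac{\partial P^{(g,h)}}{\partial u}=0,\qquad
\frac{\partial P^{(g,h)}}{\partial m_1}=Y_0,\qquad
\frac{\partial P^{(g,h)}}{\partial m_2}=Y_1,\\
\frac{\partial P^{(g,h)}}{\partial v_1}=W_0,\quad
\frac{\partial P^{(g,h)}}{\partial v_2}=-W_1+\kappa W_2,\quad
\frac{\partial P^{(g,h)}}{\partial v_3}=-W_2 .
\end{gathered}
\end{equation}
\begin{enumerate}
\item Given solutions for the smaller pairs, \eqref{eq:PDE} has a unique solution $\hat P^{(g,h)}$ which vanishes at $v_1=v_2=v_3=m_1=m_2=0$. The solutions of \eqref{eq:EHAE} are given by
\[
P^{(g,h)}=\hat P^{(g,h)}+x^{g+h-1}z^{\frac h2}f^{(g,h)},\qquad \db f^{(g,h)}=0 .
\]
If the holomorphic ambiguity $f^{(g,h)}$ lies in $z^{\frac h2}\CC(z)$ at every step, then all $P_n^{(g,h)}$ are values of elements of $J$, and these satisfy \eqref{eq:PDE}.
\item For $P^{(g,h)}\in J$, the recursion \eqref{eq:EHAE} is equivalent to the recursion \eqref{eq:PDE}.
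\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:vm}, the derivatives in $v_1,v_2,v_3,m_1,m_2$ are $\partial_a$, $\partial_b-\kappa\partial_c$, $\partial_c$, $\partial_p$, $\partial_q$. So \eqref{eq:PDE} is \eqref{eq:S} expanded in powers of $u$, and Proposition \ref{prop:exist} gives $\hat P^{(g,h)}$. Its value solves \eqref{eq:EHAE1} by \eqref{eq:chain}, and the other solutions differ from it by the functions killed by $\db$. If $f^{(g,h)}\in z^{\frac h2}\CC(z)$, the difference lies in $\OO$. Then $(g,h)$ is solved and the induction continues. This proves (1).

For $P=P^{(g,h)}\in J$, \eqref{eq:EHAE1} and \eqref{eq:chain} show that \eqref{eq:EHAE} means
\[
(\partial_uP)\,\db u+(VP-W)\,\db a+(MP-Y)\,\db p=0 .
\]
This is equivalent to \eqref{eq:S} because $\db u,\db a,\db p$ are linearly independent over $J$. That is the independence of $\db A_1,\db B_1,\db R_1$ assumed in \cite{KM}, and it is proved in Proposition \ref{prop:indep}.
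\end{proof}

\begin{remark}
Part (1) does not use any independence. The condition $f^{(g,h)}\in z^{\frac h2}\CC(z)$ is part of the ansatz of \cite{KM}. They measure the ambiguity from the Feynman sum, and show in \cite[Proposition 14]{KM} that this agrees with the normalization above.
\end{remark}

\section{Independence of the generators}

We use basic Picard--Vessiot theory \cite[Chapter 1]{PS} and one result of Beukers--Heckman \cite[Theorem 6.5]{BH}: the differential Galois group of $\mathcal D$ over $\CC(z)$ is $Sp_4(\CC)$, acting on the solution space $S$ by the standard representation. Thus the field $\KK$ generated over $\CC(z)$ by $S$ and its derivatives has transcendence degree $10$. This fact was applied to the mirror map in \cite[\S5]{Zu}, and to the holomorphic limits of the Yamaguchi--Yau generators in \cite[Theorem 2.14]{ZZ}. The next lemma follows the standard method for inhomogeneous equations.

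\begin{lemma}\label{lem:T}
$\T$ and its first three derivatives are algebraically independent over $\KK$. In particular, $\OO$ is a polynomial ring over $\CC(z)$.
\end{lemma}

\begin{proof}
Let $H$ be the Galois group of $(2\theta-1)\mathcal D$, whose solution space is $S\oplus\CC\T$. By \eqref{eq:T}, each $\sigma\in H$ acts by $\sqrt z\mapsto\pm\sqrt z$ and $\T\mapsto\pm(\T+y)$ with $y\in S$. By Stirling's formula, the Taylor coefficients of $\T/\sqrt z$ are asymptotic to a positive multiple of $5^{5n}n^{-2}$. This series is bounded on its finite disc of convergence, so it is not rational. Hence $y\ne0$ for some $\sigma$.

In the expansions at $z=0$, changing the sign of $\sqrt z$ and fixing $\log z$ defines $\iota\in H$, which fixes $S$ pointwise and negates $\T$. Then $\iota\sigma\iota\sigma^{-1}$ fixes $\KK$ and translates $\T$ by $-2y$. The translations in $H$ form an algebraic subgroup of $S$, hence a linear subspace, and conjugation shows that it is $Sp_4$-stable. So it is all of $S$. A polynomial relation over $\KK$ among $\T$ and its first three derivatives therefore holds for every $\T+y$, $y\in S$. Since the Wronskian matrix of $S$ is invertible, the relation is trivial.
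\end{proof}

\begin{proposition}\label{prop:indep}
If $\alpha,\beta,\gamma\in J$ and the function $\alpha\,\db u+\beta\,\db a+\gamma\,\db p$ vanishes, then $\alpha=\beta=\gamma=0$ in $J$. In particular, an element of $J$ is determined by its value.
\end{proposition}

\begin{proof}
We first show that the values of $\alpha,\beta,\gamma$ vanish. By analyticity we may treat $\zeta=\bar z$ as an independent variable. Fix $z$, so that the elements of $\OO$ become constants, and denote $d/d\zeta$ by a prime. The functions $\varphi,\theta\varphi,\theta^2\varphi,\theta^3\varphi$ are the pairings of $\overline\Omega$ with a basis of the middle cohomology. Since $\mathcal D$ and \eqref{eq:T} have real coefficients, these functions form a basis of $S$ in the variable $\zeta$, and $\overline\T$ is a branch of $\T(\zeta)$. We take $\KK$ in this variable too. It contains $\varphi,u,a,b,c$.

From $z^{\frac12}x\overline\T=\varphi\,(pu-q)$ and $(pu-q)'=pu'$ we see that $\overline\T,\overline\T{}',\overline\T{}''$ lie in $\KK(p,q,p')$. By Lemma \ref{lem:T}, $p,q,p'$ are algebraically independent over $\KK$. So $\gamma$ has value zero. Comparing coefficients of the monomials in $p,q$, we may assume that $\alpha,\beta\in\CC[u,a,b,c]$ and $\alpha u'+\beta a'=0$.

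Suppose that $\beta$ has a nonzero value. Then $0\neq a'/u'\in\CC(u,a,b,c)$, while $\varphi^2(u')^2a'\in\CC(\zeta)$ by \eqref{eq:dba}. Together with \eqref{eq:dbar}, this makes $u',a',b',c'$ algebraic over
\[
\CC(\zeta)(u,a,b,c,\varphi,\varphi',\varphi'',\varphi''').
\]
The algebraic closure of this field in $\KK$ is therefore stable under $d/d\zeta$. It contains the basis $\varphi,B_1\varphi,B_2\varphi,B_3\varphi$ of $S$, so it equals $\KK$. But its transcendence degree over $\CC(\zeta)$ is at most $8$, a contradiction. Thus $\beta$, and then $\alpha$, has value zero.

Now consider the ideal of elements of $J$ with value zero. By \eqref{eq:chain} and what we have just shown, it is stable under $\partial_u$, $V$ and $M$. Taking commutators with $\partial_u$, we see that it is stable under all six partial derivatives. A nonzero element of least degree would thus lie in the ring of functions $\OO$, which is impossible. So the ideal is zero.
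\end{proof}

\end{document}
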